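\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\add}{{\rm add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1)}
\newcommand{\modcat}[1]{#1\mbox{{\rm -mod}}}
\newcommand{\pmodcat}[1]{#1\mbox{{\rm -proj}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of Hu's criterion for iterated almost $\nu$-stable derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu showed that a derived equivalence between Artin algebras is iterated almost $\nu$-stable precisely when, in each of its two tilting complexes, the Nakayama functor permutes the indecomposable modules occurring in non-zero degrees. We give a simpler proof. The condition turns out to say that the equivalence matches a certain Serre subcategory of modules on one side with its counterpart on the other. This makes necessity formal, and reduces sufficiency to one vanishing statement. The terms of the tilting complex of a composite never have to be computed.
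\end{abstract}

\section{Introduction}

Almost $\nu$-stable derived equivalences were defined by Hu and Xi \cite{HuXi}. Between finite-dimensional algebras they give rise to stable equivalences of Morita type, as all derived equivalences do in the self-injective case by a theorem of Rickard \cite{RickFun}. Their composites were studied by Hu \cite{Hu}, and have since been used to lift stable equivalences \cite{HuXiII} and to compare global and dominant dimensions \cite{FHK}.

Here are the definitions. Take a derived equivalence $F:\Db{A}\lra\Db{B}$ of Artin algebras, with quasi-inverse $F^{-1}$. The \emph{tilting complexes associated to $F$ and $F^{-1}$} are the radical complexes of projective modules $\cpx{T}\simeq F^{-1}(B)$ and $\cpx{\bar T}\simeq F(A)$. Write $\nu$ for the Nakayama functor, and put $X^{\pm}=\bigoplus_{i\neq 0}X^i$ for a bounded complex $\cpx{X}$. Then $F$ is \emph{almost $\nu$-stable} if

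\smallskip
(a) $T^i=0$ for all $i>0$, and

(b) $\add(T^{\pm})=\add(\nu_AT^{\pm})$ and $\add(\bar T^{\pm})=\add(\nu_B\bar T^{\pm})$.

\smallskip\noindent
Condition (a) forces $\bar T^i=0$ for $i<0$ \cite[Lemma 2.1]{HuXi}, which is why (b) is usually written with $\bigoplus_{i<0}T^i$ and $\bigoplus_{i>0}\bar T^i$. One calls $F$ \emph{iterated almost $\nu$-stable} if it is isomorphic to a finite composite of almost $\nu$-stable derived equivalences and quasi-inverses of such. Hu's theorem says that passing to composites amounts to dropping (a).

\begin{Theorem}[{\cite[Theorem 1.1]{Hu}}]\label{main}
A derived equivalence $F:\Db{A}\lra\Db{B}$ of Artin algebras is iterated almost $\nu$-stable if and only if the tilting complexes $\cpx{T}$ and $\cpx{\bar T}$ associated to $F$ and $F^{-1}$ satisfy
$$\add(T^{\pm})=\add(\nu_AT^{\pm})\quad\mbox{and}\quad\add(\bar T^{\pm})=\add(\nu_B\bar T^{\pm}).$$
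\end{Theorem}

Our aim is a simpler proof. Let $E_A$ be the largest basic projective $A$-module with $\nu_AE_A\simeq E_A$. The argument in \cite{Hu} follows the summands of $E_A$ through complexes and mapping cones, term by term. We follow instead the modules in
$$\N_A:=\{M\in\modcat{A}\mid \Hom_A(E_A,M)=0\}.$$
The key step is that (b) is equivalent to $F(\N_A)=\N_B$, a property which visibly survives composition and inversion. So the proof also gives the following form of the criterion.

\begin{Corollary}\label{serre}
A derived equivalence $F:\Db{A}\lra\Db{B}$ of Artin algebras is iterated almost $\nu$-stable if and only if it restricts to an equivalence $\N_A\lra\N_B$.
\end{Corollary}

The closest earlier statement is \cite[Theorem 3.6]{Hu}. It contains a criterion in terms of the simple modules in $\N_A$, for basic algebras over a field, and is deduced there from Theorem \ref{main}. A similar condition on stable equivalences appears in \cite[Section 1]{HuXiII}. We keep two ideas from Hu's proof: the splitting of an acyclic cone, and the factorization $F\simeq (FG)G^{-1}$, where $G$ comes from a tilting complex of the type constructed by Hoshino and Kato \cite{HK}. Both steps are proved in full below, and no result of \cite{Hu} or \cite{HK} is assumed.

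Section 2 collects the standard facts that we use. Section 3 contains two lemmas, the proof of Theorem \ref{main}, and a comparison with the original argument.

\section{Preliminaries}

Algebras are Artin algebras over a commutative Artin ring, $D$ is the usual duality, and modules are finitely generated left modules. Subcategories are closed under isomorphisms. In particular, we identify $\modcat{A}$ with the subcategory of $\Db{A}$ of complexes whose cohomology is concentrated in degree zero. An unadorned $\Hom$ is taken in the derived category.

A complex is \emph{radical} if its differentials lie in the radical of $\modcat{A}$. For a complex of projective modules, this means that each differential has its image in the radical of the next term. Every complex in $\Kb{\pmodcat{A}}$ is isomorphic to a radical one, and homotopy equivalent bounded radical complexes are isomorphic as complexes. The functor $\nu_A=D\Hom_A(-,A)$ is an equivalence from projective to injective modules. We apply it to complexes termwise, and it takes radical complexes of projective modules to radical complexes.

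We use two general facts about derived equivalences.

\medskip
(F1) (Rickard \cite{RickMorita}.) A derived equivalence $\Db{A}\lra\Db{B}$ restricts to an equivalence $\Kb{\pmodcat{A}}\lra\Kb{\pmodcat{B}}$. Let $\cpx{Q}\in\Kb{\pmodcat{A}}$ be a \emph{tilting complex}, that is, $\Hom(\cpx{Q},\cpx{Q}[j])=0$ for $j\neq 0$ and $\add(\cpx{Q})$ generates $\Kb{\pmodcat{A}}$ as a triangulated category. Then, for the Artin algebra $C=\End(\cpx{Q})$ (maps composed from left to right), there is a derived equivalence $G:\Db{C}\lra\Db{A}$ with $G(C)\simeq\cpx{Q}$.

\smallskip
(F2) (See \cite[Lemma 2.3]{HuXi} and its proof.) For $\cpx{X}\in\Kb{\pmodcat{A}}$, $\cpx{Y}\in\Db{A}$ and a derived equivalence $F:\Db{A}\lra\Db{B}$, one has
$$D\Hom(\cpx{X},\cpx{Y})\simeq\Hom(\cpx{Y},\nu_A\cpx{X})\quad\mbox{and}\quad F(\nu_A\cpx{X})\simeq\nu_BF(\cpx{X}).$$

Consider the sets of isomorphism classes of indecomposable projective $A$-modules that are permuted by $\nu_A$. Their union is again such a set, and $E_A$ is the direct sum of its members. Thus $E_A\simeq\nu_AE_A$ is projective-injective, and $\add(E_A)$ contains every projective module $P$ with $\add(P)=\add(\nu_AP)$.

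For projective modules $P$ and $P'$, we have $P\in\add(P')$ if and only if every simple module $S$ with $\Hom_A(P',S)=0$ satisfies $\Hom_A(P,S)=0$. The next lemma, which is well known, therefore lets us read off terms from cohomology.

\begin{Lemma}\label{terms}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence, and let $\cpx{X}\in\Kb{\pmodcat{A}}$ be such that $F(\cpx{X})$ is isomorphic to a projective $B$-module $P$. For each $A$-module $M$ and each integer $i$, the group $\Hom_B(P,H^{-i}(FM))$ is a subquotient of $\Hom_A(X^i,M)$. The two groups are isomorphic if $\cpx{X}$ is radical and $M$ is simple.
\end{Lemma}

\begin{proof}
We have $\Hom_B(P,H^{-i}(FM))\simeq\Hom(P,FM[-i])\simeq\Hom(\cpx{X},M[-i])$. The last group is the cohomology of the complex $\Hom_A(\cpx{X},M)$ at $\Hom_A(X^i,M)$. If $\cpx{X}$ is radical and $M$ is simple, this complex has zero differentials.
\end{proof}

\section{Characterizations of iterated almost $\nu$-stable derived equivalences}

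The proof of Theorem \ref{main} rests on two lemmas. The first one restates condition (b) without mentioning tilting complexes.

\begin{Lemma}\label{key}
For a derived equivalence $F:\Db{A}\lra\Db{B}$, with $\cpx{T}$ and $\cpx{\bar T}$ as in Theorem {\rm\ref{main}}, the following are equivalent.

$(1)$ $\add(T^{\pm})=\add(\nu_AT^{\pm})$ and $\add(\bar T^{\pm})=\add(\nu_B\bar T^{\pm})$.

$(2)$ $F(\N_A)\subseteq\modcat{B}$ and $F^{-1}(\N_B)\subseteq\modcat{A}$.

$(3)$ $F(\N_A)=\N_B$.
\end{Lemma}

\begin{proof}
By Lemma \ref{terms}, applied to $\cpx{T}$ and to $\cpx{\bar T}$, condition (2) holds if and only if $T^{\pm}\in\add(E_A)$ and $\bar T^{\pm}\in\add(E_B)$. Hence (1) implies (2). Trivially, (3) implies (2).

Assume (2). Let $\cpx{U}\in\Kb{\pmodcat{A}}$ be a radical complex with $F(\cpx{U})\simeq E_B$. Both (1) and (3) will follow from two properties of $\cpx{U}$.

\smallskip
\emph{Step 1: $\add(U^{\pm})=\add(T^{\pm})$.} For a simple $A$-module $S$, Lemma \ref{terms} gives
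\begin{align*}
\Hom_A(T^{\pm},S)=0&\iff H^j(FS)=0\ \mbox{ for all } j\neq 0,\\
\Hom_A(U^{\pm},S)=0&\iff H^j(FS)\in\N_B\ \mbox{ for all } j\neq 0.
\end{align*}
The first condition implies the second. Suppose that the second holds and the first fails. Then the highest non-zero cohomology of $FS$ lies in a degree $j>0$, or the lowest lies in a degree $j<0$. Call this cohomology $N$; it belongs to $\N_B$. Truncation gives a non-zero morphism $FS\to N[-j]$ in the first case, and $N\to FS[j]$ in the second. Applying $F^{-1}$, we obtain a non-zero morphism
$$S\lra (F^{-1}N)[-j]\ \mbox{ with } j>0,\qquad\mbox{or}\qquad F^{-1}N\lra S[j]\ \mbox{ with } j<0.$$
This is impossible, because $F^{-1}N$ is a module by (2), and modules have no extensions of negative degree.

\smallskip
\emph{Step 2: $U^i\simeq\nu_AU^i$ for all $i$.} Since $\nu_BE_B\simeq E_B$, we have $\cpx{U}\simeq\nu_A\cpx{U}$ in $\Db{A}$ by (F2). As $\cpx{U}\in\Kb{\pmodcat{A}}$, this isomorphism is given by a chain map. Its cone $\cpx{Z}$ is bounded and acyclic. By Step 1 we have $U^{\pm}\in\add(E_A)$, so $Z^i=U^{i+1}\oplus\nu_AU^i$ is projective-injective for $i\neq -1,0$. Put $K^i=\Ker(d_Z^i)$ and consider the exact sequences
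$$0\lra K^i\lra Z^i\lra K^{i+1}\lra 0.$$
By ascending induction $K^i$ is injective for $i\leq -1$, and by descending induction $K^i$ is projective for $i\geq 1$. So all these sequences split, and $\cpx{Z}$ is contractible. The radical complexes $\cpx{U}$ and $\nu_A\cpx{U}$ are thus homotopy equivalent, hence isomorphic as complexes.

\smallskip
The two steps give $\add(T^{\pm})=\add(U^{\pm})=\add(\nu_AU^{\pm})=\add(\nu_AT^{\pm})$. Step 2 also gives $U^0\in\add(E_A)$. If $M\in\N_A$, then $FM$ is a module by (2), and $\Hom_B(E_B,FM)$ is a subquotient of $\Hom_A(U^0,M)=0$ by Lemma \ref{terms}. Hence $F(\N_A)\subseteq\N_B$. Since (2) is symmetric in $F$ and $F^{-1}$, the same conclusions hold for $F^{-1}$. This proves (1) and (3).
\end{proof}

The second lemma supplies the equivalence that removes the terms of positive degree.

\begin{Lemma}\label{shift}
Let $A$ be an Artin algebra and let $m\geq 1$. There are an Artin algebra $C$ and a derived equivalence $G:\Db{C}\lra\Db{A}$ with the following properties.

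$(1)$ If $\cpx{X}\in\Kb{\pmodcat{A}}$ has $X^i\in\add(E_A)$ for $i>0$ and $X^i=0$ for $i>m$, then $H^j(G^{-1}\cpx{X})=0$ for all $j>0$.

$(2)$ $G(\N_C)=\N_A$.
\end{Lemma}

\begin{proof}
Write $E=E_A$. Every module $M$ has a \emph{left $\add(E)$-approximation}, that is, a map to a module in $\add(E)$ through which all maps $M\to E$ factor. Starting with $L^0=A$ and $d^{-1}=0$, form a complex
$$\cpx{L}:\quad 0\lra L^0\stackrel{d^0}{\lra}L^1\lra\cdots\stackrel{d^{m-1}}{\lra}L^m\lra 0,$$
where $d^i$, for $0\leq i<m$, is the projection onto $\Coker(d^{i-1})$ followed by a left $\add(E)$-approximation. We do this separately for each indecomposable summand of $A$ and take the direct sum. The terms of positive degree form a subcomplex $L^{>0}\in\Kb{\add(E)}$, and there is a triangle
\begin{equation}\label{tri}
L^{>0}\lra\cpx{L}\lra A\lra L^{>0}[1].
\end{equation}
Put $\cpx{Q}=\cpx{L}\oplus E[-m]$. Then
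\begin{equation}\label{van0}
\Hom(\cpx{Q},E[-i])=0=\Hom(E[-i],\cpx{Q})\quad\mbox{for } i<m.
\end{equation}
Indeed, the first equality holds because every map $L^i\to E$ that vanishes on the image of $d^{i-1}$ factors through $d^i$. The second follows from the first by (F2), since $\nu_AE\simeq E$.

For $\cpx{X}$ as in (1), we deduce that
\begin{equation}\label{van}
\Hom(\cpx{Q},\cpx{X}[j])=0=\Hom(\cpx{X}[j],\cpx{Q})\quad\mbox{for } j>0.
\end{equation}
It suffices to check this on the stalk complexes $X^i[j-i]$ with $i\leq m$, of which $\cpx{X}[j]$ is an iterated extension. For $i>0$, use (\ref{van0}). For $i\leq 0$, the stalk is a projective module in negative degree, where $\cpx{Q}$ is zero.

Taking $\cpx{X}=\cpx{Q}$ in (\ref{van}) gives $\Hom(\cpx{Q},\cpx{Q}[j])=0$ for $j\neq 0$. The triangulated subcategory generated by $\add(\cpx{Q})$ contains $\Kb{\add(E)}$, and so, by the summands of (\ref{tri}), every indecomposable projective module. Hence $\cpx{Q}$ is a tilting complex, and (F1) provides $C$ and $G$ with $G(C)\simeq\cpx{Q}$. Since $H^j(G^{-1}\cpx{X})\simeq\Hom(\cpx{Q},\cpx{X}[j])$, property (1) also follows from (\ref{van}).

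For property (2), we verify the second condition of Lemma \ref{key}. As $Q^{\pm}\in\add(E)$, Lemma \ref{terms} gives $G^{-1}(\N_A)\subseteq\modcat{C}$. The objects $P=G^{-1}(E[-m])$ and $P'=G^{-1}(\cpx{L})$ are summands of $C$, hence projective modules. By (F2) we have $\nu_CP\simeq P$, so $P\in\add(E_C)$. Let $N\in\N_C$. Then $\Hom(E,GN[j])\simeq\Hom(P,N[j-m])=0$ for all $j$, and therefore $\Hom(L^{>0},GN[j])=0$ for all $j$. The triangle (\ref{tri}) now yields
$$H^j(GN)\simeq\Hom(A,GN[j])\simeq\Hom(\cpx{L},GN[j])\simeq\Hom(P',N[j])=0\quad\mbox{for } j\neq 0.$$
Thus $G(\N_C)\subseteq\modcat{A}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} and Corollary \ref{serre}}]
By Lemma \ref{key}, both statements assert that $F$ is iterated almost $\nu$-stable if and only if $F(\N_A)=\N_B$.

Almost $\nu$-stable derived equivalences have the latter property, by Lemma \ref{key}. It passes to quasi-inverses and composites, so iterated almost $\nu$-stable derived equivalences have it too.

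Conversely, suppose that $F(\N_A)=\N_B$. Then $T^{\pm}\in\add(E_A)$ by Lemma \ref{key}. Choose $m\geq 1$ with $T^i=0$ for $i>m$, and take $G$ from Lemma \ref{shift}. Since $G(\N_C)=\N_A$ and $FG(\N_C)=\N_B$, both $G$ and $FG$ satisfy (b), by Lemma \ref{key}. Their associated tilting complexes are isomorphic to $G^{-1}(A)$ and $G^{-1}(\cpx{T})$, which have no cohomology in positive degrees by Lemma \ref{shift}(1). A bounded radical complex of projective modules has non-zero cohomology at its last non-zero term, so $G$ and $FG$ satisfy (a) as well. They are therefore almost $\nu$-stable, and $F\simeq(FG)G^{-1}$ is a composite of the required kind.
\end{proof}

{\it Remark:} (1) In \cite{Hu}, Lemma 2.1 computes the terms of the image of a complex under a triangle functor. It is used in Lemma 3.3 there to show that (b) is closed under composition, and in Lemma 3.4 to bound the degrees for $FG$. Here closure under composition is automatic. The single statement (\ref{van}) shows that $\cpx{Q}$ is tilting, which Hu's proof quotes from the literature, and also gives both degree bounds.

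(2) Hu passes from $T^{\pm}\in\add(E_A)$ to $\add(T^{\pm})=\add(\nu_AT^{\pm})$ in \cite[Lemma 3.1]{Hu}. That argument builds a second model of $\cpx{T}$ by the method of \cite[Lemma 3.1]{HuXi} and compares truncations using \cite[Lemma 2.2]{HuXi}, once for negative and once for positive degrees. Step 1 of our Lemma \ref{key} replaces all of this by the vanishing of negative extensions. It reduces the question to $\cpx{U}$, where the cone argument of Step 2, taken from the proof of \cite[Lemma 3.2]{Hu}, already suffices.

\end{document}
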